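# Bittner's presentation does not lift to the K-theory spectrum of varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Kuijper, Merling and Zakharevich defined K-theory spectra of complete varieties and of smooth complete varieties. They proved that the first is a retract of $K(\mathrm{Var}_k)$ and asked whether the second gives a spectrum-level version of Bittner's presentation. We prove that the first is equivalent to $K(\mathrm{Var}_k)$ over every field, and we answer the question negatively. In characteristic zero the comparison map for smooth complete varieties is bijective on $K_0$ and surjective on $K_1$, but its kernel on $K_m$ has infinite rank for every $m\ge1$. We also determine this map on the graded pieces of the dimension filtration.

## 1. Introduction

### Known results

In characteristic zero, Bittner [Bi] proved that $K_0(\mathrm{Var}_k)$ is generated by smooth complete varieties, subject only to $[\emptyset]=0$ and the blow-up relations $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$. Zakharevich [Z1] and Campbell [Ca] realized $K_0(\mathrm{Var}_k)$ as $\pi_0$ of a spectrum $K(\mathrm{Var}_k)$. Their models agree [CZ, Theorem 9.1].

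Campbell, Kuijper, Merling and Zakharevich [CKMZ] introduced a K-theory of double categories designed for such four-term relations. It gives maps
$$K(\mathrm{SmComp}_k)\longrightarrow K(\mathrm{Comp}_k)\longrightarrow K(\mathrm{Var}_k).$$
They prove that $K(\mathrm{Comp}_k)$ is a retract of $K(\mathrm{Var}_k)$. (An equivalence had been announced in [Ku, §8D] as part of that work.) Both papers raise the question of whether Bittner's theorem holds for spectra, that is, whether the composite is an equivalence.

### Definitions

A *variety* is a reduced separated scheme of finite type over a field $k$. Locally closed subsets, preimages and fibre products carry the reduced structure. A morphism is a *piecewise isomorphism* if it is an isomorphism over each stratum of a finite filtration of the target by closed subsets. By Noetherian induction, this means that it is bijective and induces isomorphisms on all residue fields.

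A *square* $(f\colon Y\to X,\,Z)$ consists of a morphism of complete varieties and a closed subset $Z\subset X$ such that $f$ is a piecewise isomorphism over $X\setminus Z$. We picture it as
$$\begin{array}{ccc}E=f^{-1}Z&\subset&Y\\ \downarrow&&\downarrow\\ Z&\subset&X.\end{array}$$
These are exactly the composites of abstract blow-up squares. They form a double category $\mathrm{Comp}$. Let $\mathrm{Sm}\subset\mathrm{Comp}$ consist of the squares whose four corners are smooth.

For smooth complete varieties one could use all of $\mathrm{Sm}$, or only the squares generated by blow-ups. We treat all choices at once. Call a double subcategory $\mathcal S\subset\mathrm{Sm}$ *admissible* if it is closed under disjoint unions and contains:

- all objects, all horizontal and vertical arrows, and their identity squares;
- all squares $(f,Z)$ with $f$ an isomorphism;
- all squares $(\mathrm{Bl}_ZX\to X,\,Z)$ with $Z$ smooth and nowhere dense.

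A superscript $\le d$ restricts to varieties of dimension at most $d$.

### New results

**Theorem A.** For every field $k$, the map $K(\mathrm{Comp})\to K(\mathrm{Var})$ is an equivalence.

**Theorem B.** Let $k$ be any field, $\mathcal S$ admissible, and $m\ge1$. The kernel of $K_m(\mathcal S)\to K_m(\mathrm{Comp})\cong K_m(\mathrm{Var})$ has rank at least
$$\dim_{\mathbb Q}\ \bigoplus_A H_{m-1}(\mathrm{Aut}_k(A);\mathbb Q),$$
where $A$ runs over the isomorphism classes of connected smooth complete varieties.

In particular, the kernel has infinite rank for $m=1$. It has infinite rank for every $m\ge1$ if $k$ is not algebraic over a finite field. The kernel of $K_1(\mathcal S^{\le3})\to K_1(\mathrm{Var}^{\le3})$ already has positive rank.

For a finitely generated extension $L/k$, define the *blow-up complex* $\mathcal C(L)$ as follows. Its vertices are the smooth complete models $X$ of $L$. Its $q$-simplices are the chains
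$$\mathrm{Bl}_{C_q}X\to\dots\to\mathrm{Bl}_{C_1}X\to X,$$
where $C_q\subset X$ is smooth of codimension at least two, and each $C_i$ is a union of components of $C_{i+1}$. For surfaces over a perfect field, this is the standard triangulation of the cube complex of Lonjou and Urech [LU].

**Theorem C.**

1. On the $d$-th graded piece of the dimension filtration, $K(\mathrm{Sm})\to K(\mathrm{Var})$ is the map
$$\bigoplus_{L}\Sigma^\infty_+\big(\mathcal C(L)_{h\mathrm{Aut}_kL}\big)\longrightarrow\bigoplus_L\Sigma^\infty_+B\mathrm{Aut}_kL$$
induced by $\mathcal C(L)\to *$. Here $L$ runs over the isomorphism classes of finitely generated extensions of transcendence degree $d$.
2. If $k$ is perfect and $d\le2$, then $K(\mathrm{Sm}^{\le d})\to K(\mathrm{Var}^{\le d})$ is an equivalence.
3. If $k$ has characteristic zero and $\mathcal S$ is admissible, then $K(\mathcal S)\to K(\mathrm{Var})$ is bijective on $K_0$ and surjective on $K_1$.

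The description of the target in (1) is due to Zakharevich [Z2], and the statement about $K_0$ is Bittner's theorem. By Theorem B, the bound in (2) is sharp and the surjection in (3) is never injective.

### Method

We use the method by which Zheng [Zh, §4], following Deligne [De], glues pseudo functors from a double category: study the category of compactifications of each simplex. Fibre products of compactifications remove the dependence on choices, and loops of compactifications are the obstruction to gluing.

For complete varieties such products exist, which gives Theorem A. For smooth complete varieties we find a loop of four threefolds that no squares can fill, which gives Theorem B. Theorem C says that the spaces of smooth complete models are the only obstruction.

## 2. The simplicial constructions

We replace closed immersions by inclusions of closed subsets. This changes the categories below only by equivalences.

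Let $\mathcal D$ be $\mathrm{Comp}$ or an admissible $\mathcal S$. The category $T_n\mathcal D$ has as objects the flags $X_0\subset\dots\subset X_n$ of objects of $\mathcal D$, and as morphisms the rows of $n$ squares of $\mathcal D$. Thus a morphism $Y_\bullet\to X_\bullet$ in $T_n\mathrm{Comp}$ is a map $f\colon Y_n\to X_n$, with $Y_i=f^{-1}X_i$, which is a piecewise isomorphism over $X_n\setminus X_0$.

Put $B\mathcal D=|N_\bullet T_\bullet\mathcal D|$. Disjoint union makes it a connected infinite loop space. By definition [CKMZ, §2], $K(\mathcal D)$ is the connective spectrum with underlying space $\Omega B\mathcal D$. So $K_m(\mathcal D)=\pi_{m+1}B\mathcal D$.

Let $iS_n$ be the groupoid of varieties $U_n$ with a flag of closed subsets $\emptyset=U_0\subset\dots\subset U_n$. The face $d_0$ removes $U_1$ from every term, and the other faces omit a term. Then $K(\mathrm{Var})=\Omega|iS_\bullet|$ [Ca].

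Let $vS_n$ have the same objects, with morphisms the proper piecewise isomorphisms $f\colon U_n'\to U_n$ satisfying $U_i'=f^{-1}U_i$. The comparison map is given by the symmetric monoidal simplicial functors
$$T_\bullet\mathrm{Comp}\xrightarrow{\ \rho\ }vS_\bullet\longleftarrow iS_\bullet,\qquad\rho(X_\bullet)=X_\bullet\setminus X_0.$$

We will use the standard natural equivalence
$$|\mathcal E|\simeq\big|[q]\mapsto|i\mathrm{Fun}([q],\mathcal E)|\big|\tag{2.1}$$
for a category $\mathcal E$, where $i$ denotes the maximal subgroupoid [Wa, Lemma 1.6.5].

## 3. Complete varieties

**Proposition 3.1.** Each functor $\rho\colon T_n\mathrm{Comp}\to vS_n$ is a weak homotopy equivalence.

*Proof.* Fix $U_\bullet\in vS_n$. By Quillen's Theorem A [Qu], it suffices to contract the category $\rho/U_\bullet$ of pairs $(X_\bullet,\ u\colon X_\bullet\setminus X_0\to U_\bullet)$.

This category is nonempty. By Nagata's theorem, $U_n$ is open in a complete variety $X_n$, and we put $X_i=(X_n\setminus U_n)\cup U_i$.

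It also has binary products. Given $(X_\bullet,u)$ and $(X'_\bullet,u')$, put
$$V=(X_n\setminus X_0)\times_{U_n}(X'_n\setminus X_0'),\qquad X_0''=X_0\times X_0',\qquad X''_n=V\cup X_0''\subset X_n\times X_n'.$$
Both projections from $V$ are proper piecewise isomorphisms. Hence $V$ is closed in $(X_n\setminus X_0)\times X_n'$ and in $X_n\times(X_n'\setminus X_0')$. These two open sets cover the complement of $X_0''$. So $X_n''$ is closed in $X_n\times X_n'$, and therefore complete.

Let $X_i''$ be the union of $X_0''$ and the preimage of $U_i$ in $V$. The two projections from $X''_\bullet$ are morphisms of $\rho/U_\bullet$. A pair of morphisms from $W_\bullet$ to $X_\bullet$ and $X'_\bullet$ over $U_\bullet$ sends $W_0$ into $X_0''$, and sends $W_n\setminus W_0$ to $V$ by a piecewise isomorphism. As $W_n$ is reduced, the pair factors uniquely through $X''_\bullet$.

Finally, a nonempty category with binary products is contractible, by the natural transformations $x\leftarrow x\times x_0\to x_0$. ∎

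Next we adapt Quillen's proof of dévissage [Qu, §5]; compare [CZ]. Let $\mathfrak B_q$ be the groupoid of chains $U^q\to\dots\to U^0$ of proper piecewise isomorphisms, possibly with a fixed bound on the dimension. A chain can be restricted to any locally closed subset of $U^0$, and "subset of a chain" will mean subset of $U^0$. For a class $\mathfrak A\subset\mathfrak B_q$ closed under isomorphisms and restrictions, flags of closed subsets define a simplicial groupoid $iS_\bullet\mathfrak A$.

**Lemma 3.2.** Suppose in addition that a chain covered by two open subsets in $\mathfrak A$ lies in $\mathfrak A$, and that every nonempty chain has a nonempty open subset in $\mathfrak A$. Then $|iS_\bullet\mathfrak A|\to|iS_\bullet\mathfrak B_q|$ is an equivalence.

*Proof.* Let $Q\mathfrak A$ be the category in which a morphism $U'\to U$ is a pair of closed subsets $A\subset B$ of $U$ together with an isomorphism $U'\cong B\setminus A$. Composing a pair $A'\subset B'$ in $B\setminus A$ with $(A,B)$ gives $(A\cup A',A\cup B')$.

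The edgewise subdivision $[n]\mapsto iS_{2n+1}\mathfrak A$ is levelwise equivalent to $[n]\mapsto i\mathrm{Fun}([n],Q\mathfrak A)$. By (2.1), it suffices to prove that $Q\mathfrak A\to Q\mathfrak B_q$ is a weak equivalence.

Its comma category over $U$ is equivalent to the poset $J(U)$ of closed pairs $A\subset B$ with $B\setminus A\in\mathfrak A$. The order is given by $(A,B)\le(A',B')$ when $A'\subset A$ and $B\subset B'$. For $U$ nonempty, choose a closed $Z\subsetneq U$ with $U\setminus Z\in\mathfrak A$. There are natural inequalities
$$(A,B)\le(A\cap Z,B)\ge(A\cap Z,B\cap Z).$$
The middle pair lies in $J(U)$ because $B\setminus(A\cap Z)$ is the union of its open subsets $B\setminus A$ and $B\setminus Z$. Thus $J(U)\simeq J(Z)$. Since $J(\emptyset)$ is a point, Noetherian induction shows that $J(U)$ is contractible. Quillen's Theorem A finishes the proof. ∎

*Proof of Theorem A.* Lemma 3.2 applies to the class of chains of isomorphisms. Therefore the degeneracy $|iS_\bullet\mathfrak B_0|\to|iS_\bullet\mathfrak B_q|$ is an equivalence for every $q$. Since $iS_n\mathfrak B_q=i\mathrm{Fun}([q],vS_n)$, it follows from (2.1) that $|iS_\bullet|\to|vS_\bullet|$ is an equivalence. This also holds with a bound on the dimension. Now apply Proposition 3.1. ∎

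## 4. Squares with smooth corners

The geometric content of the next lemma is classical; compare [ES, Theorem 1.1]. We give a proof valid over any field.

**Lemma 4.1.** Let $(f\colon Y\to X,Z)$ be a square of $\mathrm{Sm}$, and let $E=f^{-1}Z$. Then $Y\setminus E\to X\setminus Z$ is an isomorphism. Over each component $X'\not\subset Z$ of $X$ lies a unique component $Y'\not\subset E$ of $Y$. The map $Y'\to X'$ is the blow-up of a union of components of $Z\cap X'$ of codimension at least two.

*Proof.* The map $Y\setminus E\to X\setminus Z$ is a finite homeomorphism. It is birational on each component and its target is normal, so it is an isomorphism. This also gives the bijection of components.

Replace $X,Y$ by $X',Y'$. The last assertion can be checked near one component of $Z$ at a time. So assume that $Z$ is connected of codimension $c$, and that the proper birational map $f$ is not an isomorphism.

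By Zariski's connectedness theorem $E$ is connected. Being smooth, it is irreducible. The map $f$ is not étale, so its Jacobian vanishes on a nonzero divisor supported in $E$. Hence $E$ is a divisor, and the ramification divisor of $f$ is $aE$ with $a\ge1$.

The map $\mathrm{Bl}_ZX\to X$ has ramification divisor $(c-1)D$, where $D$ is the preimage of $Z$. The rational map $\mathrm{Bl}_ZX\dashrightarrow Y$ is defined at the generic point of $D$ and sends it into $E$. The chain rule gives $c-1\ge a$. In particular $c\ge2$.

Let $y\in E$, and let $t$ be a local equation of $E$ at $y$. Choose étale coordinates near $f(y)$ with $Z=\{x_1=\dots=x_c=0\}$, and write $f^*x_i=tu_i$ for $i\le c$. Expanding $\bigwedge_{i\le c}(u_i\,dt+t\,du_i)$ shows that the Jacobian of $f$ lies in the ideal $t^{c-1}(t,u_1,\dots,u_c)$. The Jacobian is also a unit times $t^a$. So $a=c-1$, and some $u_i$ is a unit at $y$.

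Thus $I_Z\mathcal O_Y=\mathcal O_Y(-E)$, and $f$ factors through a map $g\colon Y\to\mathrm{Bl}_ZX$ with $g^*D=E$. Comparing ramification divisors shows that $g$ is étale. It is proper and birational, hence an isomorphism. ∎

Call the components of $Z$ that are blown up in Lemma 4.1 the *centres* of the square. The codimension of a centre is taken in the corresponding $X'$.

**Lemma 4.2.**

(a) Let $(X'',Z'')\xrightarrow f(X',Z')\xrightarrow g(X,Z)$ be morphisms of $T_1\mathrm{Sm}$. Then $g$ maps each centre of $f$ isomorphically onto a centre of $gf$ of the same codimension. The set of centres of $gf$ is the disjoint union of the set of these images and the set of centres of $g$.

(b) Let $Y_\bullet\to X_\bullet$ be a morphism of $T_2\mathrm{Sm}$. The set of centres of the square over $X_0\subset X_2$ is the disjoint union of the sets of centres of the squares over $X_0\subset X_1$ and $X_1\subset X_2$. The codimensions agree.

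*Proof.* (a) A centre $W$ of $f$ is a component of $Z'$ that has codimension at least two in a component of $X'$. On this component of $X'$, the map $g$ is a blow-up whose exceptional divisors are components of $Z'$. So $W$ misses these divisors, and $g$ is an isomorphism near $W$. Both assertions follow.

(b) Let $X'\not\subset X_0$ be a component of $X_2$. If $X'\not\subset X_1$, it contributes the same centres over $X_0\subset X_2$ as over $X_1\subset X_2$. If $X'\subset X_1$, it contributes the same centres over $X_0\subset X_2$ as over $X_0\subset X_1$.

It remains to consider a component $V\not\subset X_0$ of $X_1$ that is strictly contained in a component $X'$ of $X_2$. The centres of $Y'\to X'$ are components of $X_1$ contained in $X_0$, so they miss $V$. Hence the component of $Y_1$ birational to $V$ maps isomorphically to $V$, and $V$ contributes no centre. ∎

## 5. Proof of Theorem B

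### 5.1. Second homology

Let $\mathcal D$ be $\mathrm{Comp}$ or admissible. Let $\mathrm{Sq}(\mathcal D)$ be the abelian group generated by symbols $\langle f,Z\rangle$, one for each square of $\mathcal D$. The relations come from vertically and horizontally composable pairs of squares of $\mathcal D$:
$$\langle gf,Z\rangle=\langle g,Z\rangle+\langle f,g^{-1}Z\rangle,\tag{V}$$
$$\langle f,Z\rangle=\langle f,Z'\rangle+\langle f^{-1}Z'\to Z',Z\rangle\qquad(Z\subset Z').\tag{H}$$
These relations force identity squares to be zero.

Let $\Lambda\subset B\mathcal D$ be the union of the nerves of the horizontal and vertical categories. Both nerves are contractible, because $\emptyset$ is initial, and they meet in the discrete set of objects. So $H_2(\Lambda)=0$, and $H_1(\Lambda)$ is free on loops $\ell_X$ for $X\neq\emptyset$. Here $\ell_X$ is the horizontal edge $\emptyset\to X$ minus the vertical one.

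The normalized double complex of $(B\mathcal D,\Lambda)$ lives in bidegrees $(p,q)$ with $p,q\ge1$. Hence $H_1(B\mathcal D,\Lambda)=0$ and $H_2(B\mathcal D,\Lambda)=\mathrm{Sq}(\mathcal D)$. We obtain an exact sequence
$$0\to H_2(B\mathcal D)\to\mathrm{Sq}(\mathcal D)\xrightarrow{\partial}H_1(\Lambda)\to H_1(B\mathcal D)\to0,\tag{5.1}$$
with $\partial\langle Y\to X,Z\rangle=\ell_Y-\ell_E-\ell_X+\ell_Z$.

For closed subsets $A,B$ of a complete variety, define elements of $\mathrm{Sq}(\mathrm{Comp})$ by
$$M(A,B)=\langle A\hookrightarrow A\cup B,\ B\rangle,\qquad\gamma(A,B)=M(A,B)-M(B,A).$$
Then $\partial\gamma(A,B)=0$. By (V) and (H), $\gamma(A,B)$ depends only on the isomorphism class of $(A\cup B,A,B)$.

Suppose $A$ and $B$ are disjoint. The torus representing the Pontryagin product $\ell_A\cdot\ell_B$ consists of two cells in $\Lambda$ and the squares $M(A,B)$ and $M(B,A)$, with opposite orientations. Therefore
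$$\ell_A\cdot\ell_B=\pm\gamma(A,B).\tag{5.2}$$
For smooth $A,B$ this also holds in every admissible $\mathcal S$, since both squares are disjoint unions of identity squares.

We need a rule for enlarging the closed subset of a square. Let $(f\colon Y\to X,Z)$ be a square with $E=f^{-1}Z$. Let $V\subset X$ and $V'\subset f^{-1}V$ be closed subsets with $f^{-1}(Z\cup V)=E\cup V'$. Then in $\mathrm{Sq}(\mathrm{Comp})$,
$$\langle f,Z\cup V\rangle=\langle f,Z\rangle-\langle V'\to V,V\cap Z\rangle+M(V',E)-M(V,Z).\tag{5.3}$$
Indeed, put $e=\langle E\cup V'\to Z\cup V,Z\rangle$. By (H), $e=\langle f,Z\rangle-\langle f,Z\cup V\rangle$. Applying (V) to the two factorizations of $V'\to Z\cup V$ gives $e+M(V',E)=M(V,Z)+\langle V'\to V,V\cap Z\rangle$.

**Lemma 5.1.** Every $\gamma(A,B)\in H_2(B\mathrm{Comp})$ is decomposable, that is, a sum of Pontryagin products of classes in $H_1$.

*Proof.* Put $I=A\cap B$. Let $f\colon A'\sqcup B'\to A\cup B$ be the map from disjoint copies of $A$ and $B$. Let $I'\subset A'$ and $I''\subset B'$ be the copies of $I$.

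Apply (5.3) with $(Z,V,V')=(I,A,A')$ and then with $(A,B,B')$. Since $\langle f,A\cup B\rangle=0$ and $M(A,I)=0$, we get
$$M(B,A)=s+M(A',I'\sqcup I'')+M(B',A'\sqcup I''),$$
where $s=\langle f,I\rangle-\langle A'\to A,I\rangle-\langle B'\to B,I\rangle$ is symmetric in $A$ and $B$. By (H), the last two terms equal $M(A',I'')-M(I',I'')$ and $M(B',A')-M(I'',A')$ respectively. Exchanging $A$ and $B$ and subtracting gives
$$\gamma(A,B)=\gamma(A',B')+\gamma(B',I')-\gamma(A',I'')+\gamma(I',I'').$$
Each pair on the right is disjoint, so (5.2) applies. ∎

### 5.2. A cycle of seven blow-up squares

Let $X=\mathbb P^3$, let $C\subset X$ be a line, and let $p\in C$ be a rational point.

- Let $X_1=\mathrm{Bl}_pX$, with exceptional plane $P$. The strict transform $C_1$ of $C$ meets $P$ transversally in a point $q$.
- Let $X_2=\mathrm{Bl}_CX$, with exceptional divisor $D_2$. Let $F\subset D_2$ be the fibre over $p$.

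We have $I_C\mathcal O_{X_1}=I_PI_{C_1}$ and $I_p\mathcal O_{X_2}=I_F$. So the blow-up $Y$ of the ideal $I_pI_C$ satisfies
$$\mathrm{Bl}_{C_1}X_1=Y=\mathrm{Bl}_FX_2.$$
Let $D\subset Y$ be the exceptional divisor over $C_1$, and let $P'\subset Y$ be the exceptional divisor over $F$. They are the strict transforms of $D_2$ and $P$ respectively. The map $P'\to P$ is the blow-up of $q$, while $C_1\to C$ and $D\to D_2$ are isomorphisms. Define
$$\begin{aligned}z={}&\langle X_1\to X,p\rangle+\langle Y\to X_1,C_1\rangle-\langle X_2\to X,C\rangle-\langle Y\to X_2,F\rangle\\&-\langle P'\to P,q\rangle-\langle C_1\to C,p\rangle+\langle D\to D_2,F\rangle.\end{aligned}$$
All seven terms are blow-up squares, the last two along divisors. So $z\in\mathrm{Sq}(\mathcal S)$ for every admissible $\mathcal S$. **Exactly one centre of codimension three occurs in $z$**, namely $p$ in the first term.

**Lemma 5.2.** The element $z$ lies in $H_2(B\mathcal S)$, and its image in $H_2(B\mathrm{Comp})$ is decomposable.

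*Proof.* Applying (V) to $\langle Y\to X,C\rangle$ in two ways gives, in $\mathrm{Sq}(\mathrm{Comp})$,
$$\langle X_1\to X,C\rangle+\langle Y\to X_1,C_1\cup P\rangle=\langle X_2\to X,C\rangle+\langle Y\to X_2,D_2\rangle.$$
By (5.3),
$$\begin{aligned}
\langle X_1\to X,C\rangle&=\langle X_1\to X,p\rangle-\langle C_1\to C,p\rangle+M(C_1,P),\\
\langle Y\to X_1,C_1\cup P\rangle&=\langle Y\to X_1,C_1\rangle-\langle P'\to P,q\rangle+M(P',D)-M(P,C_1),\\
\langle Y\to X_2,D_2\rangle&=\langle Y\to X_2,F\rangle-\langle D\to D_2,F\rangle+M(D,P').
\end{aligned}$$
Substituting gives $z=\gamma(P,C_1)+\gamma(D,P')$ in $\mathrm{Sq}(\mathrm{Comp})$. In particular $\partial z=0$. This also holds in $\mathcal S$, since $H_1(\Lambda)$ is free on the nonempty objects. Lemma 5.1 finishes the proof. ∎

### 5.3. Cocycles that count centres

Let $\mathcal G$ be the groupoid of connected smooth complete varieties. Let $\omega$ be a rational $r$-cocycle on its nerve, with $r\ge0$. We define a cochain $c_\omega$ of bidegree $(1,r+1)$ on the double nerve of $\mathrm{Sm}$.

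A bisimplex of this bidegree is a chain $x=(x_0\to\dots\to x_{r+1})$ in $T_1\mathrm{Sm}$. A centre $W$ of $x_0\to x_1$ lies in $x_1$. By Lemma 4.2(a), its successive images form a chain of isomorphisms $W_\bullet=(W=W_1\to\dots\to W_{r+1})$. Put
$$c_\omega(x)=\sum_W\omega(W_\bullet),$$
where $W$ runs over the centres of $x_0\to x_1$ of codimension three.

**Lemma 5.3.** The cochain $c_\omega$ is a cocycle of the total complex. It therefore defines a class in $H^{r+2}(B\mathrm{Sm};\mathbb Q)$.

*Proof.* The horizontal coboundary vanishes by Lemma 4.2(b).

For the vertical coboundary, take $x=(x_0\to\dots\to x_{r+2})$, and let $W$ run over the codimension three centres of $x_0\to x_1$. Lemma 4.2(a) gives
$$c_\omega(d_1x)=c_\omega(d_0x)+\sum_W\omega(d_0W_\bullet).$$
For $i\ge2$ we have $c_\omega(d_ix)=\sum_W\omega(d_{i-1}W_\bullet)$. The alternating sum of the $c_\omega(d_ix)$ is thus $-\sum_W(\delta\omega)(W_\bullet)=0$. ∎

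### 5.4. End of the proof

Let $\mathcal S_0$ be the smallest admissible class. By the Milnor–Moore theorem [MM], the rational homology of a connected infinite loop space is the free graded-commutative algebra on its rational homotopy. So there is a natural splitting
$$H_2(B\mathcal D;\mathbb Q)=(K_1(\mathcal D)\otimes\mathbb Q)\oplus(\text{decomposables}).$$
Let $\xi$ be the component of $z$ in $K_1(\mathcal S_0)\otimes\mathbb Q$. By Lemma 5.2, $\xi$ maps to zero in $K_1(\mathrm{Comp})\otimes\mathbb Q$. Choose $N\ge1$ such that $N\xi$ is represented by a based map $S^2\to B\mathcal S_0$ that becomes null-homotopic in $B\mathrm{Comp}$.

By (5.1) and (5.2), $z-\xi$ is a linear combination of classes $\gamma(A,B)$ with $A,B$ smooth and disjoint. The squares in these classes have no centres.

Taking the product with $A\in\mathcal G$ preserves $\mathcal S_0$, $\mathrm{Comp}$ and the base point $\emptyset$, and is functorial in $A$. We obtain a map
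$$\varphi\colon S^2\wedge B\mathcal G_+\longrightarrow B\mathcal S_0\wedge B\mathcal G_+\longrightarrow B\mathcal S_0\longrightarrow B\mathcal S,$$
whose composite with $B\mathcal S\to B\mathrm{Comp}$ is null-homotopic. We claim that for $g\in H_r(B\mathcal G;\mathbb Q)$,
$$c_\omega\big(\varphi_*([S^2]\times g)\big)=\pm N\,\omega(g).\tag{5.4}$$

Represent $\xi$ by the squares of $z$, together with squares that have no centres and chains in $\Lambda$. Its product with a cycle representing $g$ is the shuffle product in the vertical direction. The part of bidegree $(1,r+1)$ is obtained by inserting one square $\sigma$ into a chain of $r$ isomorphisms of $\mathcal G$, in all $r+1$ positions.

The cochain $c_\omega$ vanishes on such a term unless $\sigma$ is in the first position, because isomorphisms have no centres. Taking a product with $A$ preserves codimensions, so only $\sigma=(X_1\to X,p)$ contributes. Its centre becomes $\{p\}\times A\cong A$. This proves (5.4).

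By (5.4), $\varphi$ is injective on rational homology. The rational Hurewicz map of the double suspension $S^2\wedge B\mathcal G_+$ is surjective in positive degrees. Hence the image of $\pi_{m+1}\varphi$ has rank at least
$$\dim H_{m-1}(B\mathcal G;\mathbb Q)=\dim\bigoplus_AH_{m-1}(\mathrm{Aut}_kA;\mathbb Q).$$
This image lies in the kernel of $K_m(\mathcal S)\to K_m(\mathrm{Comp})$, which proves the bound.

For $m=1$ the bound is infinite. For $m\ge2$, let $A$ be the blow-up of $\mathbb P^2$ at a rational point. Then $\mathrm{Aut}_kA$ is the stabilizer of that point in $\mathrm{PGL}_3(k)$. The determinant of its action on the tangent space is a split surjection onto $k^\times$. So $H_{m-1}(\mathrm{Aut}_kA;\mathbb Q)$ contains $\bigwedge^{m-1}(k^\times\otimes\mathbb Q)$. This is infinite-dimensional when $k$ contains $\mathbb Q$ or a rational function field.

Finally, §§5.1–5.2 involve only varieties of dimension at most three. Thus $\xi$ can be constructed in $K_1(\mathcal S^{\le3})\otimes\mathbb Q$. It vanishes in $K_1(\mathrm{Comp}^{\le3})\otimes\mathbb Q$, and hence in $K_1(\mathrm{Var}^{\le3})\otimes\mathbb Q$. It is nonzero because $c_\omega(\xi)=\pm1$ for the constant $0$-cocycle $\omega=1$. ∎

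## 6. Proof of Theorem C

### Part (1)

Fix $d\ge0$.

**Step 1: two free models.** Let $R_n\subset T_n\mathrm{Sm}^{\le d}$ be the full subcategory of flags for which $X_0$ contains no component of $X_n$. Deleting the components of $X_n$ contained in $X_0$ gives a functor $T_n\mathrm{Sm}^{\le d}\to R_n$. It is right adjoint to the inclusion, hence a weak equivalence.

Applying a simplicial operator and then deleting such components makes $R_\bullet$ a simplicial category. The deletion functors are simplicial and symmetric monoidal. So $R_\bullet$ computes $K(\mathrm{Sm}^{\le d})$.

Let $\mathfrak A_d$ be the class of varieties of dimension at most $d$ whose $d$-dimensional irreducible components are connected components. It contains $\mathrm{Var}^{\le d-1}$ and satisfies the hypotheses of Lemma 3.2 with $q=0$. So $R'_\bullet=iS_\bullet\mathfrak A_d$ computes $K(\mathrm{Var}^{\le d})$. By Lemma 4.1, the comparison map is induced by $\rho\colon R_\bullet\to R'_\bullet$.

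In both $R_n$ and $R_n'$, morphisms induce dimension-preserving bijections on the connected components of the last term. Each is therefore equivalent to the free symmetric monoidal category on its subcategory of flags with connected last term. By the Barratt–Priddy–Quillen theorem [Se], the associated spectrum is $\Sigma^\infty_+$ of the nerve of this subcategory. Realizing these spectra in $n$ gives $\Sigma K(\mathrm{Sm}^{\le d})$ and $\Sigma K(\mathrm{Var}^{\le d})$.

**Step 2: the graded pieces.** Discarding the connected components of dimension less than $d$ is compatible with the simplicial operators. In each simplicial degree, it exhibits the cofibre of the part of dimension less than $d$. So $\Sigma\,\mathrm{gr}_dK(\mathrm{Sm})$ is the suspension spectrum of a pointed simplicial space, made of a base point and the flags with connected $d$-dimensional last term $X$. Such a flag has the form
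$$X_0\subset\dots\subset X_j\subsetneq X=X_{j+1}=\dots=X_n,\qquad0\le j<n.$$

Let $\Phi_j\subset R_{j+1}$ be the category of these flags with $n=j+1$. Omitting and repeating the terms $X_0,\dots,X_j$ makes $\Phi_\bullet$ a simplicial category. The pointed simplicial space above is
$$[n]\mapsto *\sqcup|\Phi_0|\sqcup\dots\sqcup|\Phi_{n-1}|.$$
A face is the base point exactly when it omits the only term equal to $X$, or the only term different from $X$. So this is the simplicial cone on $\Phi_\bullet$, with its base and apex collapsed to one point. Its realization is $\Sigma(|\Phi_\bullet|_+)$.

The same argument applies to $R'_\bullet$, compatibly with $\rho$. There $\Phi'_j$ is the groupoid of irreducible $d$-dimensional varieties $U$ with a flag $\emptyset=U_0\subset\dots\subset U_j\subsetneq U$. Thus the map on $\mathrm{gr}_d$ is
$$\Sigma^\infty_+|\Phi_\bullet|\longrightarrow\Sigma^\infty_+|\Phi'_\bullet|.$$

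**Step 3: the spaces of models.** Taking function fields maps both simplicial categories to the groupoid of finitely generated extensions of transcendence degree $d$. Hence $|\Phi_\bullet|\simeq\coprod_L|\Phi_\bullet(L)|_{h\mathrm{Aut}_kL}$, and likewise for $\Phi'$. Here $(L)$ means that the function field is identified with $L$, so that the varieties are models of $L$.

Send a flag to the chain $U\supset U\setminus U_1\supset\dots\supset U\setminus U_j$. This identifies $\Phi_\bullet'(L)$, up to levelwise equivalence, with the nerve of the poset of all models of $L$ under open inclusion. Any two models have a common dense open subset, so this nerve is contractible.

For $\Phi_\bullet(L)$, realize the horizontal direction first. Fix a chain $X^q\to\dots\to X^0$ of smooth complete models. The bisimplices lying over it form the nerve of a poset. Its elements are the smooth closed subsets $Z\subsetneq X^0$ such that every $(X^i\to X^0,Z)$ is a square of $\mathrm{Sm}$.

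By Lemma 4.1, this poset is nonempty exactly when the chain is a simplex $\mathrm{Bl}_{C_q}X^0\to\dots\to X^0$ of $\mathcal C(L)$. In that case it has the least element $C_q$, so it is contractible. Therefore forgetting the flags is an $\mathrm{Aut}_kL$-equivariant weak equivalence $|\Phi_\bullet(L)|\to|\mathcal C(L)|$. This proves (1).

### Part (2)

Let $k$ be perfect. In transcendence degree $0$ or $1$ there is a unique smooth complete model, so $\mathcal C(L)$ is a point.

In transcendence degree $2$, smooth complete models exist by resolution of singularities for surfaces. They are exactly the regular projective models, and the possible centres are the closed points. So $\mathcal C(L)$ triangulates the cube complex whose vertices are these models and whose cubes are obtained by blowing up the subsets of a finite set of closed points. Lonjou and Urech prove that this cube complex is CAT(0) [LU, Theorem 1.1]. In particular it is contractible.

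By (1), the comparison map is an equivalence on $\mathrm{gr}_0$, $\mathrm{gr}_1$ and $\mathrm{gr}_2$. This proves (2).

### Part (3)

Let $k$ have characteristic zero. By Hironaka's theorem, $\mathcal C(L)$ is nonempty. By weak factorization [AKMW, Wł], any two smooth complete models are joined by blow-ups and blow-downs along smooth centres; see [Bi, Theorem 2.1] for the statement over nonclosed fields. So $\mathcal C(L)$ is connected.

By (1), the fibre of the comparison map on each graded piece has $\pi_i=0$ for $i\le0$. This property passes to extensions and filtered colimits. Hence (3) holds for $\mathcal S=\mathrm{Sm}$.

For a general admissible $\mathcal S$, we first show that $\mathrm{Sq}(\mathcal S)\to\mathrm{Sq}(\mathrm{Sm})$ is surjective. Let $(f\colon Y\to X,Z)$ be a square of $\mathrm{Sm}$. Let $X'$ and $Y'$ be the unions of the components not contained in $Z$ and $E$ respectively. Put $Z'=Z\cap X'$ and $E'=E\cap Y'$, and let $W$ be the union of the centres. Relations (V) and (H) give
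$$\langle f,Z\rangle=\langle X'\to X,Z\rangle-\langle Y'\to Y,E\rangle+\langle Y'\to X',W\rangle-\langle E'\to Z',W\rangle.$$
The third term is a blow-up square. The other three are disjoint unions of identity squares and squares given by isomorphisms. So all four lie in $\mathcal S$.

By (5.1), $B\mathcal S\to B\mathrm{Sm}$ is therefore bijective on $H_1$ and surjective on $H_2$. It is a map of connected infinite loop spaces, so the relative Hurewicz theorem shows that it is bijective on $\pi_1$ and surjective on $\pi_2$. That is, $K(\mathcal S)\to K(\mathrm{Sm})$ is bijective on $K_0$ and surjective on $K_1$. This proves (3). ∎
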